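\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Ehrenfest transitions of every order in anchored hard-particle crystals of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A row of hard spheres held in periodic wells was recently found to pass through Ehrenfest transitions of all orders $n\geq2$ under compression. We prove that the same spheres, in the same interval-shaped wells, do so on every Bravais lattice in every dimension. Correlations decay exponentially at all the transitions, and each jump is fixed by the contact density of rows of $n$ spheres. When the wells make equal angles with all interacting bonds, the free energy has no other singularity. On the square and cubic lattices, tilting the wells generically makes the transitions dense. The sequence also occurs for hard cubes in cubic wells, and in one dimension it survives at every chemical potential.
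\end{abstract}

\maketitle

In Ehrenfest's scheme, the order of a phase transition is that of the lowest derivative of the free energy which jumps~\cite{Ehrenfest}. Hard particles attached to a lattice can produce free-energy singularities by geometry alone, since the shape of their configuration space changes with the lattice spacing. Saryal \textit{et al.} found infinitely many such singularities in a chain of pivoted rods~\cite{Saryal18}. Mizani, Varga, Oettel and Gurin recently solved a chain of hard spheres in wells and obtained one transition of each order $n\geq2$~\cite{Mizani}. They suggested that a similar hierarchy could exist in two and three dimensions. They also showed that the second-order transition tolerates vacancies, and conjectured the same for the higher orders. Less is known beyond one dimension. For pivoted rods, a sequence of geometrical transitions was seen in simulations and in a Bethe-lattice analysis~\cite{Klamser}. Exact results for rotors cover spacings at which a particle can overlap at most one neighbor, while the singularities beyond that range rest on heuristic, perturbative and numerical arguments~\cite{Saryal22,Saryal23}.

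In this Letter we establish the whole Ehrenfest sequence in arbitrary dimension, and we prove the conjecture about vacancies. The main obstacle is the thermodynamic limit. A singularity of a finite system could be washed out or changed in order by long-range correlations, and near close packing there is no small parameter that controls them. We show that they are absent at every spacing above close packing. All proofs are in the Supplemental Material (SM).

Take a $D$-dimensional Bravais lattice whose shortest vectors have length $1$ and whose next shortest have length $\nu$. Site $i$ carries a hard sphere of diameter $\sigma$ centered at $\ell i+x_i\hat u$. Here $\ell>\sigma$ is the lattice constant, the unit vector $\hat u$ is the axis of the wells, and $0\leq x_i\leq\delta$. A \textit{bond} $i\to i+e$ joins nearest neighbors with $c_e=e\cdot\hat u>0$. Let $c$ be the smallest of these $c_e$, and assume $\delta<\sigma\min(c,\nu-1)$. Then only bonded spheres can touch, and the partition function of a finite set of sites $\Lambda$ is
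\begin{equation}
 Z=\int_{[0,\delta]^\Lambda}\prod_{i\to i+e}\Theta(x_{i+e}-x_i+d_e)\,dx,
 \qquad d_e=\ell c_e-\sqrt{\sigma^2-\ell^2(1-c_e^2)} .
 \label{Z}
\end{equation}
A bond for which the root is not real imposes no constraint. The gaps $d_e$ vanish at close packing, $\ell=\sigma$, increase with $\ell$ and decrease with $c_e$. We write $d$ for the largest gap, which belongs to $c_e=c$. The free energy per particle is $f=-\lim|\Lambda|^{-1}\ln Z$, where the limit along boxes exists by subadditivity. The case $D=1$ is the model of Ref.~\cite{Mizani}.

We call the axis \textit{symmetric} if all bonds have the same $c_e$. Examples are $[11]$ in the square lattice, the normal to a row in the triangular lattice, $[111]$ in the simple cubic lattice, and $[001]$ in the bcc and fcc lattices. In each of them the bonds form a connected $D$-dimensional network. For an axis that is not symmetric we exclude a countable set of widths $\delta$, specified in the SM, to avoid accidental coincidences. For a symmetric axis nothing is excluded.

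We say that $\ell_*$ is a transition of order $n$ if, near $\ell_*$,
\begin{equation}
 f(\ell)=g(\ell)+\frac{J}{n!}(\ell-\ell_*)_+^n ,
 \label{order}
\end{equation}
where $g$ has $n$ continuous derivatives, $J\neq0$, and $t_+=\max(t,0)$. Using the density in place of $\ell$ does not change the order. Our main results are the following.

(A) \textit{For every lattice, every axis and every $n\geq2$, there is a transition of order $n$ at the spacing where $d=\delta/(n-1)$,}
\begin{equation}
 \ell_n=\frac{c\,\delta}{n-1}+\sqrt{\sigma^2-\frac{(1-c^2)\delta^2}{(n-1)^2}} .
 \label{elln}
\end{equation}
\textit{Its jump is}
\begin{equation}
 J=-\bigl[(n-1)\,d'(\ell_n)\bigr]^n w_n,\qquad
 w_n=\lim\frac1{|\Lambda|}\sum_\Gamma\frac{W_\Gamma}{Z}\in(0,\infty).
 \label{jump}
\end{equation}
The sum runs over straight rows of $n$ sites along bonds with $c_e=c$. The factor $W_\Gamma$ is the partition function of the other spheres when the row is frozen in contact, at $x=\delta,\delta-d,\dots,0$.

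(B) \textit{For a symmetric axis, $f$ is analytic at every other $\ell>\sigma$.}

(C) \textit{On a hypercubic lattice with an axis that is not symmetric, let $d_1$ and $d_2$ be the gaps of two bonds with different $c_e$. For all integers $p,r\geq1$, every solution $\ell\in(\sigma,\ell_3)$ of}
\begin{equation}
 p\,d_1(\ell)-r\,d_2(\ell)=\delta
 \label{dense}
\end{equation}
\textit{is a transition of order $p+r+1$. These transitions are dense in $(\sigma,\ell_3)$, so $f$ is nowhere analytic there.}

None of these transitions is critical. We have $|\av{x_ix_j}-\av{x_i}\av{x_j}|\leq Ce^{-\gamma|i-j|}$, with $C$ and $\gamma>0$ uniform in $\Lambda$ and in $\ell$ as long as $\ell$ stays away from $\sigma$.

As an illustration, consider the fcc crystal with wells along $[001]$ and $\delta<(\sqrt2-1)\sigma$. Four bonds leave each site, all with $c=1/\sqrt2$. At $\ell_2$ the spheres are still independent, so $w_2=4/\delta^2$ and $f\simeq-\ln\delta+2(1-d/\delta)^2$ just below $\ell_2$. Transitions of order $3,4,\dots$ follow and accumulate at fcc close packing. For $D=1$, the same calculation gives $w_2=1/\delta^2$, which reproduces the jump $(\sigma+\delta)^4/\delta^2$ of the second density derivative found in Ref.~\cite{Mizani}.

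Each transition comes from a chain of touching spheres that just reaches from the upper wall of its first well to the lower wall of its last. Two features are new in $D>1$. A chain that bends while moving upward along equivalent bonds squeezes a neighboring sphere to a point, which is why only straight rows enter Eq.~(\ref{jump}). A chain that mixes upward and downward steps can leave its neighbors free. Such zigzag chains produce the transitions (\ref{dense}).

The sequence does not require motion along a single axis. Place parallel hard cubes of side $\sigma$ in cubic wells of side $\delta<\sigma/7$, on the staggered lattice generated by $\ell(1,0,0)$, $\ell(\frac12,1,0)$ and $\ell(\frac14,\frac12,1)$. \textit{This crystal has a transition of order $n$ at $\ell=\sigma+\delta/(n-1)$ for every $n\geq2$, and its free energy is analytic elsewhere.} The same holds for hard squares in square wells on the lattice generated by the first two vectors.

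Finally, let the wells of the one-dimensional model exchange particles with a reservoir of activity $z$. The grand potential per well is $\omega=\ln y_0$, where $y_0$ is the smallest positive zero of
\begin{equation}
 Q(y)=1-y+\sum_{m\geq1}\frac{(-zy)^m}{m!}\,[\delta-(m-1)d]_+^m,\qquad d=\ell-\sigma .
 \label{Q}
\end{equation}
\textit{For every $0<z<\infty$ and $n\geq2$, $\omega$ has a transition of order $n$ at $\ell_n$, with}
\begin{equation}
 J=\frac{[(n-1)zy_0]^n}{y_0\,Q'(y_0)}<0,
 \label{gcjump}
\end{equation}
\textit{and it is analytic at all other $\ell>\sigma$.}

The proofs draw on three earlier ideas. Expressing the response of a system with convex interactions through a random walk goes back to Refs.~\cite{HS,DGI}, which treat smooth potentials. We construct such a walk for hard constraints and show that the walls absorb it at a uniform rate. The singularity of a finite system is a simple case of wall crossing for polytope volumes~\cite{BV}. The step from decay of correlations to analyticity follows the strategy of Dobrushin and Shlosman~\cite{DS}; a recent result of this kind is Ref.~\cite{ShaoShi}. We derive the versions needed here.

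Spheres in ball-shaped wells are not covered by our argument, because their configuration space is not a polytope. Thermal vacancies in $D>1$ also remain open, as does a closed form for $w_n$ with $n\geq3$ in $D>1$.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Decay of correlations for arbitrary boundary conditions}
\label{s:decay}

We work in a slightly wider setting. The bond vectors form a finite set, and each has length at most $1$ and positive height $e\cdot\hat u$. Every bond $i\to j$ in the finite set $\Lambda$ may have its own gap $d_{ij}\geq d_-$, where $0<d_-\leq\delta$. Averages refer to the uniform measure on the convex polytope $K$ of allowed configurations. The \textit{slack} of a constraint is the amount by which it is satisfied. Fix an integer $k>1+2\delta/d_-$. The constants $C,C_m,\gamma>0$ may change from line to line. They depend on the lattice, the bond vectors, $\delta$, $d_-$ and the index $m$, but never on $\Lambda$.

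Freeze the sites of $S\subset\Lambda$ at values $\tau$ or $\tau'$, each taken from an interior point of $K$. Let $F$ be a real or complex function of the other sites with $|F(x)-F(x')|\leq\sum_iL_i|x_i-x_i'|$. We prove that
\begin{equation}
 |\av F_\tau-\av F_{\tau'}|\leq C\sum_{i\notin S}\sum_{j\in S}L_i\,e^{-\gamma|i-j|}\,|\tau_j-\tau'_j| .
 \label{mix}
\end{equation}
The covariance bound of the main text follows by taking $S=\{j\}$ and $F=x_i$.

We may assume that $F$ is defined everywhere, since its real and imaginary parts extend with the same $L_i$. Freezing replaces the well of each remaining site by an interval $[a_i,b_i]\subset[0,\delta]$, whose ends are $1$-Lipschitz functions of the neighboring frozen values. The parameters $(a,b)$ for which the polytope has nonempty interior form a convex set, on which $\av F$ is locally Lipschitz. It is therefore enough to treat a system with arbitrary such intervals, whose polytope we again call $K$, and to show for almost all $(a,b)$ that
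\begin{equation}
 |\partial_{a_j}\av F|,\ |\partial_{b_j}\av F|\leq C\sum_iL_i\,e^{-\gamma|i-j|} .
 \label{resp}
\end{equation}

\subsection{A random walk for the derivatives}

Given the other coordinates, $x_i$ is uniform between
\begin{equation}
 x_i^-=\max\Bigl(a_i,\max_{j\to i}(x_j-d_{ji})\Bigr)
 \quad\text{and}\quad
 x_i^+=\min\Bigl(b_i,\min_{i\to j}(x_j+d_{ij})\Bigr).
\end{equation}
Let $i^-$ and $i^+$ denote the neighbor or wall that attains the maximum and the minimum. Ties have measure zero and are broken by a fixed rule. Put $U_i=(x_i-x_i^-)/(x_i^+-x_i^-)$. To \textit{update} $i$ means to redraw $U_i$ uniformly from $[0,1]$. Let $P_iF$ be the average of $F$ over this update, so that $\av{P_iF}=\av F$.

Regard all functions as Lipschitz functions of $(x,a,b)$, and let $v$ label any of these coordinates. Almost everywhere, the chain rule gives $\partial_iP_iF=0$ and
\begin{equation}
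 \partial_vP_iF=P_i\Bigl[\partial_vF+\bigl(U_i\mathbf 1_{v=i^+}+(1-U_i)\mathbf 1_{v=i^-}\bigr)\partial_iF\Bigr],
 \qquad v\neq i .
 \label{chain}
\end{equation}
Define a Markov process on pairs $(x,v)$, and call $v$ the marker. Each site carries a Poisson clock of rate one. When the clock of $i$ rings and the marker is at $i$, the marker moves to $i^+$ with probability $U_i$ and to $i^-$ otherwise. Site $i$ is then updated, wherever the marker is. A marker that reaches a wall stays there.

Associate with $F$ the complex measure $|K|^{-1}\partial_vF(x)\,dx$ on pairs. Since $P_i$ is self-adjoint, Eq.~(\ref{chain}) says that one ring at $i$ carries the measure of $F$ to that of $P_iF$. Running the process for a time $T$ therefore carries it to the measure of $F_T=\exp[T\sum_i(P_i-1)]F$.

\subsection{Absorption at the walls}

We claim that, from any interior $x$ and any site $i$, the marker reaches a wall within unit time with probability at least a constant $p_0>0$.

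Put $\epsilon=d_-/4\delta\leq1/4$. An update with new value $U\in[\epsilon,1-\epsilon]$ leaves every slack at least $\epsilon$ times its old value. Indeed, for a constraint $x_j\leq H$ the new slack is $H-x_j^++(1-U)(x_j^+-x_j^-)\geq\epsilon(H-x_j^-)$, and lower constraints are treated in the same way.

The upper cone of $i$ consists of the sites reached from $i$ by directed paths of $1$ to $k$ bonds. The lower cone is defined with the bonds reversed. Consider the following sequence of rings.
\begin{enumerate}
\item The upper cone is updated in order of decreasing height, with new values $U\in[1-2\epsilon,1-\epsilon]$. Then the lower cone is updated in order of increasing height, with $U\in[\epsilon,2\epsilon]$.
\item The site holding the marker is updated, repeatedly, with new values $U\in[\epsilon,1-\epsilon]$. The first jump may go up or down. All later jumps go in the same direction, until a wall is reached.
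\end{enumerate}
By symmetry, suppose that the first jump goes up. After stage 1, every $j$ in the upper cone has $x_j^+-x_j\leq2\epsilon\delta=d_-/2$. If $j^+$ is a site, it follows that $x_{j^+}\leq x_j-d_-/2$. Because $(k-1)d_-/2>\delta$, the sequence $i^+,(i^+)^+,\dots$ ends at a wall within $k$ steps.

Let $j$ be a site of this sequence. Between its update in stage 1 and its ring in stage 2, its upper neighbors do not move, so $j^+$ and $x_j^+-x_j$ are unchanged. Each lower neighbor moves at most twice, so $x_j-x_j^-$ keeps at least a fraction $\epsilon^2$ of its value. Since $U_j\geq1/2$ after the first update, $U_j\geq\epsilon^2/2$ at the second ring. Each required jump thus has probability at least $\epsilon^2/2$.

The sequence has a bounded number of rings and involves only the boundedly many sites within distance $k+1$ of $i$. The probability that it occurs within unit time, with no other ring among these sites, is therefore bounded below. This proves the claim.

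By the Markov property, the marker is still on a site at time $T$ with probability at most $(1-p_0)^{\lfloor T\rfloor}$. It jumps at rate one, so it makes $R$ or more jumps before time $R/4$ with probability at most $(e/4)^R$. Hence a marker started at $i$ is absorbed at a wall of $j$ with probability at most $Ce^{-\gamma|i-j|}$.

Now differentiate the identity $\av F=\av{F_T}$:
\begin{equation}
 \partial_{b_j}\av F=\av{\partial_{b_j}F_T}
 +\frac1{|K|}\int_{K\cap\{x_j=b_j\}}\bigl(F_T-\av{F_T}\bigr).
\end{equation}
The first term is the mass absorbed at $b_j$, and so it obeys the bound (\ref{resp}). By the $L^1$ trace and Poincar\'e inequalities on the convex body $K$, the second term is at most $C_K\sum_i\av{|\partial_iF_T|}\leq C_K(1-p_0)^{\lfloor T\rfloor}\sum_iL_i$ in modulus. Here $C_K$ depends on $K$ but not on $T$, so this term vanishes as $T\to\infty$. The same argument applies to $a_j$, which completes the proof of Eqs.~(\ref{resp}) and (\ref{mix}).

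\section{Bounds on contact densities}

We will use the following \textit{extension rule}. Values in $[0,\delta]$ prescribed on a set $S$ extend to an allowed configuration provided that $x_j\geq x_i-L$ for every directed path of total gap $L$ from $i\in S$ to $j\in S$. To see this, give each site the largest of $0$ and the numbers $x_i-L$, over all directed paths that reach it from $S$. The condition is automatic for paths with more than $k$ bonds.

\subsection{Upper bound and clustering}

Let $I$ be a set of at most $m$ sites, and let $N$ consist of the sites within distance $k$ of $I$. Freeze everything outside $N$, and call the remaining polytope $K'$. By the extension rule, its projection on the coordinates $x_I$ contains $[0,d_-]^I$. If $\Sigma$ is a section of $K'$ at fixed $x_I$, convexity gives $K'\supset(\Sigma+K')/2$, and hence $|K'|\geq2^{-|N|}d_-^{|I|}|\Sigma|$. So \textit{the density of $x_I$, conditioned on any sites outside $N$, is everywhere at most $C_m$.}

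It is convenient to treat walls and bonds alike. Add a root vertex $o$ with $x_o=0$. The lower wall of $i$ becomes an edge $o\to i$ with gap $0$, and the upper wall an edge $i\to o$ with gap $\delta$. Every edge $\alpha=(i\to j)$ then has slack $s_\alpha=x_j-x_i+d_\alpha$. For a forest $\cF$ in this graph, define
\begin{equation}
 V_\cF=\int\prod_{\alpha\in\cF}\delta_{\rm D}(s_\alpha)\prod_{\alpha\notin\cF}\Theta(s_\alpha)\,dx,
 \qquad \rho_\cF=V_\cF/Z,
\end{equation}
where $\delta_{\rm D}$ is the Dirac function. This is an ordinary integral, with one variable for each tree that does not contain $o$. The density bound gives $\rho_\cF\leq C_m$ for $|\cF|\leq m$, and the same holds for the conditional version of $\rho_\cF$.

If the sites of two such forests are a distance $R$ apart, then
\begin{equation}
 |\rho_{\cF\cup\cF'}-\rho_\cF\,\rho_{\cF'}|\leq C_m\,e^{-\gamma R/2}.
 \label{cluster}
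\end{equation}
Only large $R$ needs proof. Condition on the outside of the two $k$-neighborhoods. The left side becomes the modulus of the covariance of two bounded functions $G(x_B)$ and $G'(x_{B'})$, where $B$ and $B'$ are the outer boundaries of the neighborhoods. The density $p$ of $x_B$ given $x_{B'}=\tau$ is bounded and supported in a cube. By the Brunn--Minkowski inequality it is unimodal along every line. Therefore $\int|p(x+h)-p(x)|\,dx\leq C_m|h|$.

Extend $G$ by zero and average it over a cube of side $t$. This changes $\av G_\tau$ by at most $C_mt$ and produces a function with $L_i\leq C_m/t$. Equation~(\ref{mix}) then gives $|\av G_\tau-\av G_{\tau'}|\leq C_m(t+e^{-\gamma R}/t)$. The choice $t=e^{-\gamma R/2}$ proves Eq.~(\ref{cluster}).

\subsection{Lower bound}

A \textit{chain} $\Gamma$ is a self-avoiding path of $n$ sites whose bonds may be traversed in either direction. Freeze its first site at $x=\delta$ and put all its bonds in contact. Let $W_\Gamma$ be the partition function of the remaining sites, or zero if the frozen positions are not allowed. Call the chain \textit{unobstructed} if these positions lie in $[0,\delta]$ and every directed lattice path between two of its sites is a piece of the chain. For such a chain,
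\begin{equation}
 W_\Gamma/Z\geq1/C_n .
 \label{lower}
\end{equation}

To prove this, apply the extension rule with the gaps of all other bonds halved. It gives an allowed configuration $\bar x$ that contains the frozen chain and has slack at least $d_-/2$ on every other bond. Now delete the chain. Let $I$ be the set of its neighbors and $N$ the $k$-neighborhood of $I$, and freeze the sites outside $N$. By the extension rule, the polytope $K'$ has a point that agrees with $\bar x$ on $I$. Shrink $K'$ toward this point by the factor $d_-/2\delta$. Every configuration so obtained is compatible with the frozen chain. Averaging over the frozen sites gives $W_\Gamma\geq(d_-/2\delta)^{|N|}Z_{\Lambda\setminus\Gamma}$. Since $Z\leq\delta^nZ_{\Lambda\setminus\Gamma}$, Eq.~(\ref{lower}) follows.

\section{Derivatives of the free energy}

\subsection{Bounds uniform in the volume}

Treat all $d_\alpha$ as independent variables. For an oriented simple cycle $\Gamma$ in the rooted graph, let $\varepsilon_\alpha=\pm1$ according to whether $\alpha$ is traversed forward or backward. The \textit{mismatch}
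\begin{equation}
 \Delta_\Gamma=\sum_{\alpha\in\Gamma}\varepsilon_\alpha s_\alpha=\sum_{\alpha\in\Gamma}\varepsilon_\alpha d_\alpha
\end{equation}
does not depend on $x$. A cycle is \textit{tight} if its mismatch vanishes, and the gaps are \textit{generic} if no cycle is tight.

On the integration domain of $V_\cF$, the slack of an edge $\beta\notin\cF$ is a nonconstant affine function, unless $\beta$ closes a cycle with $\cF$. In that case it equals the mismatch up to sign. By dominated convergence, \textit{$V_\cF$ is continuous wherever no cycle with at most $|\cF|+1$ edges is tight.}

At generic gaps there are two differentiation rules. For $\beta\notin\cF$,
\begin{equation}
 \partial_\beta V_\cF=V_{\cF\cup\{\beta\}},
 \label{rule1}
\end{equation}
where the right side is read as zero if $\beta$ closes a cycle. For $\alpha\in\cF$, removing $\alpha$ splits its tree in two. Let $\mathcal T$ be the part containing the head of $\alpha$, unless that part contains $o$, in which case we take the other part. Translating the integration variables in $\mathcal T$ leaves $V_\cF$ unchanged, so
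\begin{equation}
 \sum_{\beta=(i\to j)}\bigl(\mathbf 1_{j\in\mathcal T}-\mathbf 1_{i\in\mathcal T}\bigr)\,\partial_\beta V_\cF=0 .
 \label{rule2}
\end{equation}
The only edge of $\cF$ that contributes is $\alpha$. Hence $\partial_\alpha V_\cF$ is a signed sum of terms (\ref{rule1}).

Starting from $Z=V_\emptyset$, these rules express $Z^{-1}\partial_{\alpha_1}\cdots\partial_{\alpha_m}Z$ as a signed sum of at most $C_m$ terms $\rho_\cF$. Each forest has $m$ edges and lies within distance $m$ of the sites of $\alpha_1,\dots,\alpha_m$. Since a forest has at most $|\Lambda|$ edges, $Z$ is locally a polynomial. If the $\alpha$'s form two distant groups, the rules act on each group separately, because $\mathcal T$ never contains $o$ and a cycle remains connected when $o$ is removed. By Eq.~(\ref{cluster}), the normalized derivatives then factorize up to an exponentially small error.

The derivative $\partial_{\alpha_1}\cdots\partial_{\alpha_m}\ln Z$ is the cumulant polynomial in these normalized derivatives, and it vanishes when they factorize exactly. A set of $m$ edges of large diameter $R$ splits into two groups at distance at least $R/2m$. The cumulant is therefore at most $C_me^{-\gamma R/4m}$ in modulus, and at all generic gaps
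\begin{equation}
 \sum_{\alpha_1,\dots,\alpha_m}|\partial_{\alpha_1}\cdots\partial_{\alpha_m}\ln Z|\leq C_m|\Lambda| .
 \label{cumulant}
\end{equation}

\subsection{The jump}

We return to the physical gaps, on the interval of $\ell>\sigma$ where the radicands in Eq.~(\ref{Z}) are positive. This interval contains $\ell_2$ because $\delta<\sigma c$. Sort the bonds into classes by their value of $c_e$, and collect one gap per class in a vector $\mathbf d(\ell)$. These analytic functions are linearly independent, since they have distinct branch points $\sigma(1-c_e^2)^{-1/2}$, apart from at most one which is linear. All vanish at $\ell=\sigma$. Hence $\mathbf m\cdot\mathbf d$ is nonconstant for each integer vector $\mathbf m\neq0$.

Let $E$ be the countable set of spacings at which one of these combinations, or its derivative, vanishes. The excluded widths are the numbers $\delta=\mathbf m\cdot\mathbf d(\ell)$ with $\ell\in E$ and $\mathbf m$ an integer vector. With a single class, $E$ is empty.

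Suppose that $\Delta(\ell)=\mathbf m\cdot\mathbf d(\ell)-\delta$ vanishes at $\ell_*$. Put $n=1+\sum_a|m_a|$ and $r=\sum_{m_a<0}|m_a|$. Call a chain \textit{minimal} if it has $n$ sites and, in each class $a$, its forward steps outnumber its backward steps by $m_a$. It then has exactly $r$ backward steps. We prove that $f$ has the form (\ref{order}) with $g\in C^n$ and
\begin{equation}
 J=(-1)^{r+1}\,\mathrm{sgn}\bigl(\Delta'(\ell_*)\bigr)\,\Delta'(\ell_*)^n
 \lim\frac1{|\Lambda|}\sum_{\Gamma\ \rm minimal}\frac{W_\Gamma}{Z}.
 \label{general}
\end{equation}

Since $\ell_*\notin E$, we have $\Delta'(\ell_*)\neq0$, the vector $\mathbf m$ is unique, and no nontrivial integer combination of the gaps vanishes at $\ell_*$. Call a cycle \textit{resonant} if its mismatch vanishes at $\ell_*$ but not identically. Up to orientation, a resonant cycle must run from $o$ through an upper wall, along a chain with net step numbers $\mathbf m$, and back through a lower wall. It has at least $n+1$ edges, with equality exactly for minimal chains. Choose a compact interval $\mathcal I$ around $\ell_*$ on which $\Delta'\neq0$, and on which every other cycle with at most $n+1$ edges has a mismatch that is either identically zero or never zero. Only finitely many functions are involved, so $\mathcal I$ does not depend on $\Lambda$.

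\textit{Removing degeneracies.} For fixed $\Lambda$, add a small constant $\zeta_\alpha$ to each bond gap. For almost all small $\zeta$, the following holds on $\mathcal I$. The gaps are generic except at finitely many $\ell$. Among cycles with at most $n+1$ edges, only those of minimal chains become tight, each at a single point $\ell_\Gamma$. At that point no other cycle is tight. Indeed, a cycle with a different set of bonds involves a linearly independent combination of the $\zeta_\alpha$, while changing only the walls shifts the mismatch by $\delta$ or $2\delta$.

All $V_\cF$ with $|\cF|<n$ are thus continuous on $\mathcal I$, and those with $|\cF|=n$ are continuous away from the points $\ell_\Gamma$. So $Z$ is $C^{n-1}$, and its $n$th derivative can jump only at these points.

\textit{Crossing one point.} Near the gaps belonging to $\ell_\Gamma$, the function $Z$ is $C^{n-1}$ in all the $d_\alpha$ and is a polynomial $Z_\pm$ on each side $\pm\Delta_\Gamma>0$. Hence $Z_+-Z_-=A\Delta_\Gamma^n/n!$ with a polynomial $A$. Let $\alpha_0$ be the lower wall in the cycle and $\alpha_1,\dots,\alpha_n$ its other edges. When the latter are in contact, $s_{\alpha_0}=\varepsilon_{\alpha_0}\Delta_\Gamma$. By Eq.~(\ref{rule1}), $\partial_{\alpha_1}\cdots\partial_{\alpha_n}Z$ therefore jumps by $\varepsilon_{\alpha_0}W_\Gamma$ as $\Delta_\Gamma$ increases through zero. Computed from $Z_+-Z_-$, the same jump is $A\,\varepsilon_{\alpha_1}\cdots\varepsilon_{\alpha_n}$. Both walls and $r$ bonds are traversed backward, so $A=(-1)^rW_\Gamma$ at the crossing.

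It follows that
\begin{equation}
 -\frac{\ln Z}{|\Lambda|}=g_{\Lambda,\zeta}(\ell)+\sum_\Gamma\frac{J_\Gamma}{n!}(\ell-\ell_\Gamma)_+^n,
 \qquad
 J_\Gamma=(-1)^{r+1}\mathrm{sgn}(\Delta')\,\Delta'^{\,n}\frac{W_\Gamma}{|\Lambda|Z}\bigg|_{\ell_\Gamma},
\end{equation}
with $g_{\Lambda,\zeta}\in C^n(\mathcal I)$.

\textit{Taking the limits.} The density bound gives $\sum_\Gamma|J_\Gamma|\leq C_n$, and $d_-^{|\Lambda|}\leq Z\leq\delta^{|\Lambda|}$. So $g_{\Lambda,\zeta}$ is uniformly bounded. By Eq.~(\ref{cumulant}) and the chain rule, its derivative of order $n+1$ is uniformly bounded outside a finite set, which makes its $n$th derivative uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, the family $g_{\Lambda,\zeta}$ is precompact in $C^n(\mathcal I)$.

Let $\zeta\to0$, so that $\ell_\Gamma\to\ell_*$. The weight $W_\Gamma$ tends to its unperturbed value provided that no further edge between vertices of the cycle has zero slack at $\ell_*$. The opposite wall of an end site has slack $\delta$. Any other such edge with zero slack would split the cycle into two shorter tight cycles, at least one of them resonant, which is impossible.

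Now let $\Lambda$ grow. Along a subsequence, both $g_\Lambda$ and the total jump converge, and this gives the form (\ref{order}). Since $f$ determines $J$, the limit in Eq.~(\ref{general}) exists along the whole sequence.

All $W_\Gamma$ are nonnegative. If one minimal chain is unobstructed, Eq.~(\ref{lower}) applies to each of its translates in $\Lambda$. \textit{Then $J\neq0$, and $\ell_*$ is a transition of order $n$.}

\section{Location of the transitions}

\subsection{Straight rows}

For (A), take $\Delta=(n-1)d-\delta$. Solving $\sigma^2=\ell^2-2\ell cd+d^2$ gives Eq.~(\ref{elln}). Minimal chains consist of $n-1$ forward bonds of the smallest height $c$. Let $e$ be such a bond vector, of unit length. A directed path from $i$ to $i+qe$ gains height $qc$, so it has at most $q$ steps. It also covers the distance $q$, so every step equals $e$. The straight row along $e$ is therefore unobstructed, and $J\neq0$.

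Suppose that a minimal chain takes two different consecutive steps $e,e'$ from a site $i$. Then $x_i-d\leq x_{i+e'}\leq x_{i+e+e'}+d=x_i-d$, so $W_\Gamma=0$ unless $i+e'$ lies outside $\Lambda$. Chains at the boundary do not contribute to the limit. Equation~(\ref{general}) thus reduces to Eq.~(\ref{jump}).

\subsection{Zigzag chains}

For (C), let $e_1,e_2$ be the two bond vectors and take $\Delta=pd_1-rd_2-\delta$. Since $\ell<\ell_3$, we have $d_1+d_2<\delta$. Along a frozen chain, a step $+e_1$ lowers $x$ by $d_1$ and a step $-e_2$ raises it by $d_2$.

Start at $x=\delta$ with $p$ lowering and $r$ raising steps available. Raise whenever a raising step remains and $x+d_2<\delta$; otherwise lower. The remaining steps always sum to $-x$, so a lowering step is available when needed. While raising steps remain, we lower only from $x\geq\delta-d_2>d_1$. Afterwards $x$ decreases monotonically to $0$. The chain thus stays inside the wells.

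Two of its sites differ by $\pm(q_1e_1-q_2e_2)$ with $q_1,q_2\geq0$. A directed path can join them only if $q_1q_2=0$, and it is then a straight piece of the chain. The chain is unobstructed, and the order is $p+r+1$.

On any subinterval of $(\sigma,\ell_3)$ the ratio $d_1/d_2$ is nonconstant. Hence $p_1d_1-r_1d_2$ changes sign there for some positive integers $p_1,r_1$. A large enough integer multiple of this function takes the value $\delta$ in the subinterval. The transitions are therefore dense.

\subsection{Cubes in cubic wells}

The vectors of the staggered lattice are $\ell(q_1+q_2/2+q_3/4,\;q_2+q_3/2,\;q_3)$ with integer $q_a$. In units of $\ell$, a nonzero vector either has a coordinate of modulus at least $5/4$, or has one coordinate $\pm1$ and the others of modulus at most $3/4$. Let $\delta<\sigma/7$ and $\sigma<\ell\leq\sigma+\delta$. Pairs of the first kind cannot overlap, since $5\ell/4-\delta>\sigma$. Pairs of the second kind can be separated only along their unit coordinate, since $3\ell/4+\delta<\sigma$. For $\ell>\sigma+\delta$ no pair can overlap.

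For all $\ell>\sigma$, the partition function is thus a product of three integrals of the form (\ref{Z}), one for each Cartesian component. Each has a single class of bonds, of equal height, with gap $d=\ell-\sigma$. The bonds of the third component form a connected three-dimensional network. In each factor, rescale the longest bond to unit length. The row along it is unobstructed by the argument given for straight rows. The three jumps (\ref{general}) are all negative and cannot cancel. Analyticity elsewhere follows from the next section. Squares are treated in the same way, with $q_3=0$ and two factors.

\section{Analyticity between the transitions}

Let all gaps equal $d$, with $\delta/d$ not an integer. By scaling, $f(\delta,d)=-\ln d+f(\delta/d,1)$, so it suffices to prove analyticity in $\delta$. Choose a smooth $d$-periodic function $\varphi$ with $\varphi(0)=0$ and $\varphi(\delta)=1$. For small real $t$, the map $x\mapsto x+t\varphi(x)$ is increasing and commutes with translation by $d$. It preserves the bond constraints and sends $[0,\delta]$ onto $[0,\delta+t]$. Therefore
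\begin{equation}
 \frac{Z(\delta+t)}{Z(\delta)}=\Bigl\langle\prod_{i\in\Lambda}h(x_i)\Bigr\rangle,\qquad h=1+t\varphi' .
 \label{poly}
\end{equation}
We show that this polynomial in $t$ has no zero in a complex disk independent of $\Lambda$.

Take $C,\gamma$ from Eq.~(\ref{mix}), and let $M$ be the number of lattice sites within distance $R$ of a site. Fix $R\geq2$ so large that $3CMe^{-\gamma(R-1)}\leq1/2$. Put $\eta=1/(8M\delta)$ and $\theta=\eta\min(1,1/(6CM))$. Choose $t_0$ such that $h\neq0$ and $|h'/h|\leq\theta$ for complex $|t|\leq t_0$.

For $A\subset\Lambda$, let $Y_A$ be the average of $\prod_{i\in A}h(x_i)$ conditioned on the sites outside $A$. It is a Lipschitz function on the interior of $K$ and depends only on outside sites bonded to $A$. We prove by induction on $|A|$ that
\begin{equation}
 Y_A\neq0,\qquad|\partial_j\ln Y_A|\leq\eta\quad\text{for all }j .
\end{equation}
This is trivial for empty $A$. Otherwise, take a site $j$ in $A$ or bonded to $A$, and let $B$ be the nonempty set of sites of $A$ within distance $R$ of $j$. Then $Y_A$ is the conditional average of
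\begin{equation}
 G=Y_{A\setminus B}\prod_{i\in B}h(x_i).
\end{equation}
With the sites outside $A\cup\{j\}$ fixed, $G$ depends only on $x_B$. The induction hypothesis gives $|\partial_i\ln G|\leq\theta+\eta\mathbf 1_{|i-j|>R-1}$ for $i\in B$. On its convex domain, $\ln G$ therefore varies by at most $2\eta M\delta=1/4$. After dividing $G$ by one of its values, we have $|G-1|\leq1/2$. This shows that $Y_A\neq0$. If $j\notin A$, we apply Eq.~(\ref{mix}) to the normalized $G$, whose modulus is at most $3/2$ and whose average has modulus at least $1/2$. We obtain
\begin{equation}
 |\partial_j\ln Y_A|\leq3CM\bigl(\theta+\eta e^{-\gamma(R-1)}\bigr)\leq\eta,
\end{equation}
which closes the induction.

The polynomial (\ref{poly}) is $Y_\Lambda$. It has degree at most $|\Lambda|$, equals $1$ at $t=0$, and has no zero for $|t|\leq t_0$. Factoring it gives $|\ln Y_\Lambda|\leq|\Lambda|\ln2$ for $|t|\leq t_0/2$. The functions $|\Lambda|^{-1}\ln Y_\Lambda$ converge for small real $t$, so by Vitali's theorem their limit is analytic. Together with $f=-\ln\delta$ for $\ell>\ell_2$, this proves (B).

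\section{Grand canonical solution in one dimension for all $n$}

Let $\Xi_N$ be the grand partition function of $N$ wells, with $\delta<\sigma<\ell$. Each well holds at most one particle, and only adjacent wells interact. Write each bond factor as $1-\Theta(x_i-x_{i+1}-d)$ and expand. Every term divides the row into empty wells and blocks of $m\geq1$ particles in which each neighboring pair overlaps. In a block, the numbers $x_j+(j-1)d$ decrease and lie between $(m-1)d$ and $\delta$. The block therefore has weight $(-1)^{m-1}z^m[\delta-(m-1)d]_+^m/m!$. Summing over sequences of blocks and empty wells gives $\sum_{N\geq0}\Xi_Ny^N=1/Q(y)$, with $Q$ as in Eq.~(\ref{Q}).

Deleting a bond, or leaving one well empty, shows that $\Xi_{N+N'}\leq\Xi_N\Xi_{N'}\leq\Xi_{N+N'+1}$. By Fekete's lemma, $1/y_0=\lim\Xi_N^{1/N}$ exists, lies in $[1,1+z\delta]$, and satisfies
\begin{equation}
 y_0^{-N}\leq\Xi_N\leq y_0^{-N-1}.
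\end{equation}
The convergence is thus uniform in $\ell$, and $y_0$ is continuous. Summing the bounds gives $y_0-y\leq Q(y)\leq1-y/y_0$ for $0\leq y<y_0$. So $y_0$ is the smallest positive zero of $Q$, and it is simple, with $Q'(y_0)<0$.

Between consecutive $\ell_n$, $Q$ is a polynomial in $y$ and $\ell$, and $\omega=\ln y_0$ is analytic by the implicit function theorem. Let $Q_+$ and $Q_-$ be the polynomials valid just above and just below $\ell_n$. They satisfy
\begin{equation}
 Q_--Q_+=\frac{[(n-1)zy]^n}{n!}(\ell-\ell_n)^n .
\end{equation}
Both have the simple zero $y_0$ at $\ell_n$, which continues to analytic zeros $y_\pm(\ell)$. Expanding $Q_+$ about $y_+$ and using $Q_-(y_-)=0$ gives
\begin{equation}
 \ln y_+-\ln y_-=\frac{[(n-1)zy_0]^n}{y_0Q'(y_0)}\,\frac{(\ell-\ell_n)^n}{n!}+O\bigl((\ell-\ell_n)^{n+1}\bigr).
\end{equation}
This proves Eq.~(\ref{gcjump}).

As a check, for $\ell_3<\ell<\ell_2$ the polynomial $Q$ is quadratic. The mean occupation of a well is then $-z\partial_z\omega=1-[(1+z\delta)^2-2z^2(\delta-d)^2]^{-1/2}$, which agrees with the density functional solution of Ref.~\cite{Mizani}.

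\end{document}
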